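# Completeness of the Kneser graphs of even lattices of determinant 2 in dimensions 23 and 25.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Mégarbané's theorem that the graph of $p$-neighbours of even lattices of determinant 2 is complete exactly for $p\ge 23$ in dimension 23, and exactly for $p\ge 67$ in dimension 25. The proof uses one explicit Lorentzian vector for each lattice, signed permutations and sums of squares. It needs no enumeration of neighbours and no automorphic forms.

## 1. Introduction.

Fix a positive integer $n\equiv 0,\pm1 \bmod 8$. Let $X_n$ be the set of isomorphism classes of positive definite even lattices of rank $n$, of determinant 1 if $n$ is even and 2 if $n$ is odd. For a prime $p$, two such lattices are *$p$-neighbours* if their intersection has index $p$ in each. The Kneser graph $\mathrm K_n(p)$ has vertex set $X_n$, and joins two classes, possibly equal, when they have $p$-neighbouring representatives.

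When $n=24$, Chenevier and Lannes [CL, ch. X] proved that this graph is complete exactly for $p\ge47$.

When $n=23$ or $25$, Mégarbané [Meg] computed the Hecke operator $\mathrm T_2$ and deduced the following theorem.

**Theorem 1.0.1.** *Let $p$ be a prime.*

*(i) $\mathrm K_{23}(p)$ is complete if and only if $p\ge23$.*

*(ii) $\mathrm K_{25}(p)$ is complete if and only if $p\ge67$.*

His proof identifies about two billion 2-neighbours by computer and diagonalizes $\mathrm T_2$. It then uses Arthur's classification, the Ramanujan inequalities and computed Satake parameters.

Our aim is to prove Theorem 1.0.1 in full, loops included, without these tools. We keep the classification of the lattices, which is also the starting point of [Meg]. The finite verifications that remain can be done by hand, with one line of a table for each lattice. We prove that neighbours exist without counting them, so we do not recover the numerical matrices $\mathrm T_p$ of [Meg], nor its applications to congruences and to the Gan–Gross–Prasad conjecture.

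In paragraph 2 we recall that two isotropic vectors of a Lorentzian lattice with scalar product $-p$ define $p$-neighbours. In paragraph 3.1 we represent each lattice by a vector whose coordinates increase in small steps. In paragraph 3.2 we show that signed permutations make the scalar product of two such vectors run through a long interval without gaps. In paragraph 3.3, translations extend this interval to infinity. In paragraph 4 we bound its starting point by Cauchy–Schwarz, and exhibit a missing edge for each smaller prime.

Several ideas are borrowed. The Lorentzian description is that of Conway, Sloane and Borcherds [CS], [Bo2]. Describing a lattice by multiplicities of coordinates, and recognizing it from its visible roots, follows Bacher [Ba] and Chenevier [Ch]. The obstruction in paragraph 4.2 adapts the one given for the Leech lattice in [CL, ch. III]. Paragraph 3.2 uses the principle of complete sequences [Br]. Related universality statements for Weyl group orbits appear in [GO], [CG] and [CGJL], and producing sums of squares from paired coordinates is familiar from the study of core partitions.

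## 2. Preliminary results and notation.

We write $q(x)=x\cdot x/2$. A *root* is a vector with $q=1$, and $L^\sharp$ is the dual of $L$. For $L$ positive definite, $\rho_L$ is the half-sum of a system of positive roots.

### 2.1. The lattices.

We use the following classifications.

- The 24 classes of $X_{24}$ are determined by their root systems. The Leech lattice has no roots. In each other class, all components have the same Coxeter number [CS, ch. 16].
- The 32 classes of $X_{23}$ are the orthogonal complements of a root $r$ in a lattice $P\in X_{24}$. They correspond to the pairs formed by $P$ and the type of the component containing $r$ [CL, Annexe B].
- The 121 classes of $X_{25}$ have distinct root systems. They are listed with their *heights* in [Bo2, Table 1], and $2\rho_L\cdot\rho_L=\mathrm{ht}(L)^2$ [Bo2, Theorem 2.6]. Exactly 24 have the form $P\oplus \mathrm A_1$, of height $2h+1$, where $h$ is the Coxeter number of $P$ (0 for the Leech lattice).

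**Lemma 2.1.1.** *If $\xi\in L^\sharp$ is orthogonal to no root of $L$, then $\xi\cdot\xi\ge\rho_L\cdot\rho_L$.*

*Proof.* Take the positive system defined by $\xi$. For each simple root $\alpha$ we have $\xi\cdot\alpha\ge1=\rho_L\cdot\alpha$. Hence $\xi\cdot\rho_L\ge\rho_L\cdot\rho_L$, and Cauchy–Schwarz concludes. ∎

### 2.2. Isotropic vectors and neighbours.

For an even lattice $L$, let $L\oplus \mathrm U$ be the lattice of triples $(x;d,e)\in L\times\mathbb Z^2$, with
$$(x;d,e)\cdot(x';d',e')=x\cdot x'-de'-d'e .$$
Let $(\varepsilon_i)$ be the standard basis of $\mathbb R^{24}$. Put $N=\mathrm D_{24}+\mathbb Z(\frac12,\dots,\frac12)$ and $\mathrm{II}=N\oplus\mathrm U$. This even unimodular lattice is preserved by permutations of the coordinates of $x$, by even numbers of sign changes, and by the translations
$$\tau_\lambda(x;d,e)=(x+d\lambda;\ d,\ e+x\cdot\lambda+d\,q(\lambda)),\qquad\lambda\in N .$$
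Put $\rho=(0,1,\dots,23)$ and $w=(\rho;46,47)$. Then $w$ is isotropic and $w^\perp/\mathbb Zw$ is the Leech lattice ([CS, ch. 24], [Bo1]). In particular no root is orthogonal to $w$.

Let $r=(\varepsilon_{23}-\varepsilon_{24};0,0)$, and define
$$\Lambda_{23}=r^\perp\subset\mathrm{II},\qquad \Lambda_{25}=\mathrm{II}\oplus\mathbb Zs,\quad q(s)=1 .$$

**Lemma 2.2.1.** *Let $z,z'\in\Lambda_n$ be primitive isotropic vectors with $z\cdot z'=-p$, where $p$ is an odd prime. Then $z^\perp/\mathbb Zz$ and $z'^\perp/\mathbb Zz'$ are adjacent in $\mathrm K_n(p)$.*

*Proof.* The nonzero class of $\Lambda_n^\sharp/\Lambda_n$ has $q\equiv\pm\frac14 \bmod \mathbb Z$, so it does not contain $z/2$. Thus $z\cdot\Lambda_n=\mathbb Z$, and $\Lambda_n=L\oplus\mathrm U$ with $z=(0;0,1)$ and $L\in X_n$. The same argument applies to $z'$.

Write $z'=(y;p,e)$, so that $q(y)=pe$. As $z'$ is primitive, $y\notin pL$. Hence $M=\{\lambda\in L:\lambda\cdot y\equiv0 \bmod p\}$ has index $p$ in $L$.

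The map $(\lambda;k,l)\mapsto\lambda-ky/p$ sends $z'^\perp/\mathbb Zz'$ isometrically onto a lattice $L'$ containing $M$. Some vector of $z'^\perp$ has $k=1$, so $L'\ne L$. The two determinants are equal, so $L\cap L'=M$. ∎

## 3. Scalar products of representatives.

### 3.1. A representative for each lattice.

Each line of Tables 1 and 2 gives an integer $d$ and a vector $x\in N$. Put $\delta=0$ in Table 1 and $\delta=1$ in Table 2. Then $e=(q(x)+\delta)/d$ is an integer, and we set
$$v=(x;d,e),\qquad t=-v\cdot w=47d+46e-\rho\cdot x .$$
We have $q(v)=-\delta$. In Table 1, $v$ is orthogonal to $r$. It is also primitive, because $d=1$ or two coordinates of $x$ differ by 1.

**Proposition 3.1.1.** *In Table 1, $v^\perp/\mathbb Zv$ has the stated root system, and $r$ lies in a component of the stated type. In Table 2, $v^\perp$ has the stated root system.*

*Proof.* We first bound the possibilities.

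If $\delta=1$, the vector $w-tv/2$ lies in the dual of $v^\perp$, has square $t^2/2$, and is orthogonal to no root of $v^\perp$. By Lemma 2.1.1, $v^\perp$ has height at most $t$.

If $\delta=0$, the roots orthogonal to $v$ form an affine root system, and those with $w\cdot\alpha<0$ form a positive system. In each component, $v$ is a sum of $h$ simple roots counted with multiplicity, where $h$ is the Coxeter number. Hence $h\le t$.

Next we exhibit roots orthogonal to $v$. The roots $(\pm\varepsilon_i\pm\varepsilon_j;0,l)$ with $\pm x_i\pm x_j=dl$ give:

- a system $\mathrm D_m$ for $m$ coordinates equal to $0$, and likewise for $d/2$;
- a system $\mathrm A_{m-1}$ for any other class of $m$ coordinates, taken modulo $d$ and up to sign.

Here $\mathrm D_1=\emptyset$, $\mathrm D_2=2\mathrm A_1$ and $\mathrm D_3=\mathrm A_3$. We add whichever of the following four roots are orthogonal to $v$, exponents denoting repetition:
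$$\alpha_1=(0;1,-1),\quad \alpha_2=((\tfrac12)^{24};1,2),\quad \alpha_3=(0^{10},1^{14};2,3),\quad \alpha_4=(0^{14},1^{10};2,2).$$
In each line, only one class of height, or Coxeter number, at most $t$ contains the resulting system. In Table 1 the component of $r$ is then determined too. The root $\alpha_3$ is needed only for $4\mathrm D_4\,9\mathrm A_1$, and $\alpha_4$ only for $4\mathrm E_6$, $\mathrm A_5\,4\mathrm A_3\,6\mathrm A_1$ and $\mathrm E_6\,3\mathrm A_6$.

For example, take $d=9$ and $x=(0^2,1^6,2^5,3^6,4^5)$ in Table 2. Then $q(x)=80$, $e=9$ and $t=11$. The coordinates give $2\mathrm A_5\,2\mathrm A_4\,2\mathrm A_1$. Both $\alpha_1$ and $\alpha_2$ are orthogonal to $v$, and with $(-\varepsilon_1-\varepsilon_2;0,0)$ they form an $\mathrm A_3$. We obtain $2\mathrm A_5\,2\mathrm A_4\,\mathrm A_3\,\mathrm A_1$, which no other class of height at most 11 contains. ∎

For $n=23$, the *representatives* are the vectors of Table 1. Viewed in $\Lambda_{23}$, they give all 32 classes.

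For $n=25$, the representatives are $w$, with $\delta=0$, and the vectors of both tables. The vector $z=v+\delta s\in\Lambda_{25}$ is primitive and isotropic. The lattice $z^\perp/\mathbb Zz$ is $(v^\perp/\mathbb Zv)\oplus\mathrm A_1$ if $\delta=0$, and $v^\perp$ if $\delta=1$. We obtain all $24+97$ classes.

### 3.2. Signed permutations.

Let $x,y$ be nondecreasing sequences of $k$ nonnegative numbers. Assume that each is either integral or half-integral, meaning contained in $\frac12+\mathbb Z$. Put
$$S(x,y)=\sum x_jy_j,\qquad V(x,y)=\Big\{\sum\pm x_jy_{\sigma(j)}:\sigma\in\mathfrak S_k\Big\}.$$
Let $\eta=\frac12$ if both sequences are half-integral, and $\eta=1$ otherwise. By the rearrangement inequality, $V\subset\{-S,-S+\eta,\dots,S\}$. We call the pair *full* when equality holds.

**Definition 3.2.1.** Consider sequences of the following two kinds.

(a) $(0,\dots,0,u_1,u_2,\dots)$, with at least one zero and consecutive differences in $\{0,1,2\}$. The word $u_1u_2u_3u_4$ is $1111$, $1112$, $1122$ or $1123$. It may also be $1234$ if there is just one zero. We put $u_0=0$.

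(b) $(u_0,u_1,\dots)$, with $u_0=\dots=u_8=\frac12$ and consecutive differences in $\{0,1\}$.

Such a sequence is *regular* if, with $u_{-1}=0$,
$$u_{i-1}+\dots+u_{i-4}\ge2u_i\quad(5\le i\le7),\qquad u_{i-1}+\dots+u_{i-9}\ge3u_i\quad(i\ge8).\tag{1}$$

Two lattices require *special* sequences, which we index in the same way:

- type I is $(0^a,1^7,3^c)$ with $a\ge1$, and violates (1) only at $i=8$;
- type II is $((\frac12)^m,(\frac52)^c)$ with $m\ge11$, and violates (1) only at $i=m,m+1$.

Every regular or special sequence $x$ satisfies $x_k\le1+\sum_{j<k}x_j$ at each place $k$. The stronger inequality
$$2x_k\le1+\sum_{j<k}x_j\tag{2}$$
holds at every term $u_i$ with $i\ge5$, and everywhere in the half-integral case. A *jump* is a place $k$ with $x_k-x_{k-1}=2$. Jumps occur only at terms $u_i$ with $i\ge6$. Two sequences are *compatible* if, whenever one has a jump at place $k$, the other satisfies (2) at all places $\ge k$.

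**Proposition 3.2.2.** *Two compatible sequences of equal length, each regular or special, and not both of the same special type, form a full pair.*

*Proof.* We treat all compatible pairs of initial segments of such sequences, by induction on their common length $k$. Call a pair *defective* if one member is $(0^a,1,1)$ and the other is strictly increasing. We show that every pair is full, except that a defective pair may miss the value 0.

Length 1 is clear. Let $x^-,y^-$ be obtained by deleting the last terms, and put $S^-=S(x^-,y^-)$. Then
$$V(x,y)\supset\pm x_ky_k+V(x^-,y^-).\tag{3}$$
So fullness passes from $(x^-,y^-)$ to $(x,y)$ whenever
$$x_ky_k\le S^-+\eta/2.\tag{4}$$

**First case: each sequence has at most one zero.** Write $x=(u_0,\dots,u_i)$ and $y=(u'_0,\dots,u'_i)$.

Suppose $i\le4$. If one sequence is half-integral, it is constant and (4) holds. If both are integral, the words $11$ and $12$ give the defective pair, with $V=\{\pm1,\pm2,\pm3\}$. For the other pairs of words, the table lists all nonnegative values not supplied by (3). Each is a signed sum of one of the lists in the last column, which are the nonzero products $x_jy_{\sigma(j)}$ for suitable $\sigma$.

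| Words | Values | Products |
|---|---|---|
| 1, 1 | 0 | empty list |
| 12, 12 | 0, 1, 2 | (2,2), (1), (2) |
| 111, 123 | 3 | (1,2) |
| 112, 112 | 0, 1 | (1,1), (1,2) |
| 112, 123 | 0, 1, 2, 6 | (1,3,4), (1,2) |
| 123, 123 | 0, 1, 2, 3 | (2,2), (3,2), (3,4,3), (1,4) |
| 1112, 1112 | 0 | (1,1,2,2) |
| 1112, 1123 | 0, 1 | (1,1,2), (1,1,3) |
| 1112, 1234 | 0, 1 | (1,2,3), (1,2,4) |
| 1123, 1123 | 0, 1, 2 | (1,3,2), (1,2,2) |
| 1123, 1234 | 0, 1, 2 | (1,3,4), (2,3,2) |
| 1234, 1234 | 0, 1 | (4,2,6), (3,2,6) |

Suppose $i\ge5$. If both sequences satisfy (1) at $i$, Chebyshev's sum inequality on the preceding four or nine terms gives $S^-\ge u_iu'_i$, hence (4). Otherwise one of them, say $x$, is special, and $y$ satisfies (1) at $i$. There are three situations.

- *Type I, $i=8$.* Here $S^-=u'_1+\dots+u'_7\ge3u'_8-\frac12$, which is (4).
- *Type II, $i=m$.* Put $\Sigma=u'_0+\dots+u'_{m-1}$. By (3) we have all values from $\frac52u'_m-\frac12\Sigma$ to $S$. Now match $\frac52$ with $u'_0$ instead. Each $u'_j$ is at most $\eta+u'_1+\dots+u'_{j-1}$, so the sums $\frac12\sum_{j=1}^m\pm u'_j$ fill their range in steps of $\eta$. Since $u'_0\le\frac12$ and $m\ge11$, adding $\frac52u'_0$ gives all values between 0 and $\frac12(\Sigma+u'_m)$. The two ranges meet because $2u'_m\le\Sigma$.
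- *Type II, $i=m+1$.* Inequality (4) follows from $5(u'_{m+1}-u'_m)\le\Sigma$. This holds because $\Sigma\ge10$ for $y$ integral, while for $y$ half-integral $\Sigma>5$ and the difference is at most 1.

**Second case: $x$ has $a\ge2$ zeros, and $y$ has at most $a$.** We may assume $x\neq0$. Let $x^+$ be $x$ with one zero deleted. The pair $(x^+,y^-)$ is compatible, since any jump of $x^+$ is at a place $\ge a+5$, where $y$ satisfies (2). Matching the deleted zero with $y_k$ gives
$$V(x,y)\supset V(x^+,y^-).\tag{5}$$
Put $S^+=S(x^+,y^-)$. By compatibility, $x_k(y_k-y_{k-1})\le1+\sum_{j<k}x_j$. Also $y_j+y_{j-1}\ge1$ for $j>a$. Therefore
$$x_ky_k-S^--S^+=x_k(y_k-y_{k-1})-\sum_{a<j<k}x_j(y_j+y_{j-1})\le1 .$$
So (3) and (5) give every value, unless a smaller pair is defective.

If $(x^-,y^-)$ is defective, then $x=(0^a,1,1,x_k)$ and $y^-$ is strictly increasing. Hence $S^+\ge x_ky_{k-1}+3\ge x_ky_k$, and (5) supplies the values $\pm x_ky_k$ that (3) may miss.

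If $(x^+,y^-)$ is defective, then $x=(0^a,1,1)$ and $y^-$ is strictly increasing. Either $y_k=y_{k-1}$, and then $0\in V(x,y)$, or $(x,y)$ is itself defective. ∎

The *sequence* of a representative consists of $|x_1|,\dots,|x_{n-1}|$ in nondecreasing order. Its *core* is obtained by removing four pairs of terms. As a rule, we remove two copies of the smallest possible value, four times in succession. A removal must leave at least two copies if the value is 1 or 2, nine if it is $\frac12$, and one otherwise. The exceptions to this rule are the following.

| Representative | Pairs removed |
|---|---|
| $w$ | (16,18), (17,19), (20,22), (21,23) |
| A2 | (11,13), (17,19), (20,22), (21,23) |
| 9A1 | (9,9), (11,11), (13,13), (15,15) |
| A2 12A1 | (6,6), (8,8), (10,10), (12,12) |
| 4A2 9A1 | (4,4), (7,7), (8,8), (9,9) |
| A3 15A1 | (7,7), (9,9), (9,9), (11,11) |
| D4 21A1 | (8,8), (9,9), (11,11), (11,11) |
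| 24A1 | (4,4), (6,6), (8,8), (10,10) |
| 3E8 | (0,0) three times, (3,3) |
| A17 E8 | (1/2,1/2) three times, (5/2,5/2) |

**Lemma 3.2.3.** *Take two representatives, not both the one for $\mathrm D_{10}\mathrm E_8\mathrm E_7$ and not both the one for $\mathrm A_{17}\mathrm E_8$. Their sequences form a full pair. So do their cores, and for the cores $2S\ge dd'$.*

*Proof.* The following properties are read from the tables one line at a time.

1. The sequence and the core are regular, except for $\mathrm D_{10}\mathrm E_8\mathrm E_7$ (type I) and $\mathrm A_{17}\mathrm E_8$ (type II).
2. The sequence has no jump before place 17, and satisfies (2) from place 17 on. The core has the same property with 9 in place of 17.
3. The eight largest terms of the core have sum at least $2d$.

The first two allow us to apply Proposition 3.2.2. The third and Chebyshev's inequality give $S\ge(2d)(2d')/8$. ∎

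### 3.3. Translations.

**Lemma 3.3.1.** *For $\theta\in\{0,\pm\frac1{23}\}$, the set*
$$G_\theta=\Big\{\sum_{j=1}^4(k_j^2+\theta k_j):k_j\in\mathbb Z\Big\}$$
*contains 0, is unbounded above, and has consecutive elements at distance at most 1.*

*Proof.* For $\theta=0$ this is Lagrange's theorem.

Otherwise we use Cauchy's lemma: the system $\sum k_j^2=A$, $\sum k_j=B$ is solvable if $A\equiv B \bmod 2$ and $4A-B^2$ is a sum of three squares $a^2+b^2+c^2$. Indeed, choose the sign of $c$ so that $4$ divides $B+a+b+c$, and take the four numbers $(B\pm a\pm b\pm c)/4$ with an even number of minus signs.

By the three-square theorem, the following pairs $(A,B)$ occur:

- $A$ and $B$ odd, with $B^2<4A$;
- $A$ even, $0\le A\le42$, $A\ne28$, with $B=0$;
- $A=28$, with $B=\pm2$.

So each integer from 0 to 43 belongs to $G_\theta$, or has elements of $G_\theta$ on both sides within $\frac2{23}$. For odd $A\ge43$, all odd $B$ with $|B|\le13$ occur, which leaves gaps of at most $2-\frac{26}{23}<1$. ∎

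**Proposition 3.3.2.** *Let $v,v'$ be as in Lemma 3.2.3. For every integer $F\ge-v\cdot v'$, there is an isometry $\gamma$ of $\mathrm{II}$, fixing $r$ if $n=23$, such that $-\gamma v\cdot v'=F$.*

*Proof.* We may move both vectors. Signed permutations of the first $n-1$ coordinates give $-v\cdot v'$ the values $c-V$, where $c$ is a constant and $V$ is attached to the two sequences.

All the integers among these values come from isometries of $\mathrm{II}$. If one sequence is integral, it contains a zero, which absorbs the parity of the number of sign changes. If both are half-integral, each sign change alters the product by an element of $\frac12+\mathbb Z$, so integer values come from even numbers of changes. By Lemma 3.2.3, we thus obtain all the integers of an interval $J$ which contains $c-V$, and in particular $-v\cdot v'$.

Now place the four removed pairs of $v$ opposite those of $v'$, with positive signs, in positions $(i_j,i'_j)$. The differences within the pairs have a common value $b$ for $v$ and $b'$ for $v'$. Each of $b/d$ and $b'/d'$ is $0$ or $\frac2{46}$.

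Signed permutations of the cores give all the integers of an interval $J_0\subset J$ of length at least $dd'$. In any of these positions, apply $\tau_\lambda$ to the first vector, with $\lambda=\sum_jk_j(\varepsilon_{i_j}-\varepsilon_{i'_j})$. This adds
$$dd'q(\lambda)+\lambda\cdot(d'x-dx')=dd'\sum_j(k_j^2+\theta k_j),\qquad\theta=\frac bd-\frac{b'}{d'} .$$
By Lemma 3.3.1, the intervals $J_0+dd'g$, for $g\in G_\theta$, cover a half-line starting in $J$. When $n=23$, all the isometries used fix $r$. ∎

## 4. Application to the Kneser graphs.

### 4.1. Completeness for large primes.

**Lemma 4.1.1.** *Any two representatives satisfy $-v\cdot v'\le23$ if $n=23$, and $-v\cdot v'\le67$ if $n=25$.*

*Proof.* Put $\xi=x-d\rho/46$. Expanding gives $\xi\cdot\xi'=v\cdot v'+(dt'+d't)/46$, and in particular $\xi\cdot\xi\le 2dt/46$. By Cauchy–Schwarz,
$$-46\,v\cdot v'\le B:=dt'+d't+2\sqrt{dt\cdot d't'} .$$
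Assume $d\ge d'$, so that $d't\le dt$.

Let $n=23$. Table 1 has $t\le47$ and $dt\le180$ throughout, and it suffices to have $B<46\cdot24=1104$.

- If $d\le8$, then $B\le376+180+360$.
- If $10\le d\le16$, then $dt\le60$ and $B\le752+60+208$.
- If $(d,t)=(22,2)$ and $t'\le30$, then $B\le660+44+178$.
- If $(d,t)=(22,2)$ and $(d',t')=(3,41)$, then $B\le902+6+148$.

The only remaining pair is $24\mathrm A_1$, $\mathrm D_{24}$. For it, $-v\cdot v'=22\cdot3+23-66=23$.

Let $n=25$. Now $t\le63$ and $dt\le350$ throughout, which settles the pairs containing $w$. For the others it suffices to have $B<46\cdot68=3128$.

- If $d\le31$, then $B\le1953+350+700$.
- If $(d,t)=(46,2)$ and $t'\le48$, then $B\le2208+92+359$.
- If $(d,t)=(46,2)$ and $(d',t')=(2,63)$, then $B\le2898+4+216$. ∎

*Proof of the "if" parts of Theorem 1.0.1.* For $n=23$ and $p\ge23$, apply Proposition 3.3.2 with $F=p$, and then Lemma 2.2.1 to $\gamma v$ and $v'$.

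For $n=25$ and $p\ge67$, take $F=p+2\delta\delta'$. The vectors $\gamma v+\delta s$ and $v'+\delta's$ have scalar product $-p$, and Lemma 2.2.1 applies again.

This gives every edge except the two loops excluded in Lemma 3.2.3. Those two lattices have $\mathrm E_8$ as an orthogonal summand. Replacing it by one of its $p$-neighbours, which is again isomorphic to $\mathrm E_8$, gives the loop. ∎

### 4.2. A missing edge for small primes.

The next two propositions prove the "only if" parts.

**Proposition 4.2.1.** *For $p\le19$, the classes with root systems $\mathrm D_{22}\mathrm A_1$ and $23\mathrm A_1$ are not adjacent in $\mathrm K_{23}(p)$.*

*Proof.* A $p$-neighbour of the first lattice contains the kernel of a homomorphism $\mathrm D_{22}\to\mathbb Z/p$. For $p$ odd, this homomorphism is given by 22 residues. They fall into at most 10 classes up to sign, so three lie in the same class, and the kernel contains $\mathrm A_2$. For $p=2$, restrict to $\mathrm A_{21}$ and argue in the same way. But $23\mathrm A_1$ contains no $\mathrm A_2$. ∎

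**Proposition 4.2.2.** *For $p\le61$, the class $L$ with root system $\mathrm D_{18}\mathrm E_7$ and the class $L'=\mathrm{Leech}\oplus\mathrm A_1$ are not adjacent in $\mathrm K_{25}(p)$.*

*Proof.* For $p=2$, every neighbour of $L$ contains $\mathrm A_2$, as above.

Let $p$ be odd, and suppose that $L,L'$ are $p$-neighbours. Let $\pm\beta$ be the roots of $L'$. Since $\beta/2\in L'^\sharp$ and $pL\subset L'$, the vector $\xi=p\beta/2$ lies in $L^\sharp$.

Nonzero vectors of $L^\sharp\subset\mathrm D_{18}^\sharp\oplus\mathrm E_7^\sharp$ have square at least 1, so $\beta/2\notin L^\sharp$. The sublattice $\{\lambda\in L:\lambda\cdot\xi\equiv0 \bmod p\}$ is therefore proper. It contains $L\cap L'$, so it equals $L\cap L'$.

A root of $L$ orthogonal to $\xi$ would thus be a root of $L'$ orthogonal to $\beta$, and there is none. Lemma 2.1.1 gives
$$\frac{p^2}2\ge\rho_L\cdot\rho_L=1785+\frac{399}2=\frac{63^2}2 ,$$
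so $p\ge63$. ∎

## 5. Tables of representatives.

The column $x$ lists the multiplicities of the values $0,1,2,\dots$ among the coordinates. After a dagger, it lists those of $\frac12,\frac32,\dots$ instead. Exponents denote repetition of a multiplicity.

Coordinates are in nondecreasing order, with two adjustments. In a line with a dagger, change the sign of $x_1$ if this is needed to have $x\in N$. In the three lines of Table 1 whose last multiplicity is 1, move the largest coordinate to place 22, so that $x_{23}=x_{24}$.

**Table 1. Isotropic representatives.** The component containing $r$ is in brackets when there is a choice.

| $t$ | $d$ | $x$ | Roots | $t$ | $d$ | $x$ | Roots |
|---|---|---|---|---|---|---|---|
| 47 | 1 | †24 | D24 | 12 | 5 | 7,6,11 | [A11] D7 E6 |
| 30 | 2 | 8,16 | [D16] E8 | 12 | 8 | 5,6,6,2,5 | 4E6 |
| 41 | 3 | 15,8,1 | D16 [E8] | 10 | 5 | 4,10,10 | [2A9] D6 |
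| 30 | 6 | 8,9,0,7 | 3E8 | 10 | 6 | 3,10,5,6 | 2A9 [D6] |
| 27 | 2 | †23,1 | A24 | 10 | 6 | 6,6,6,6 | 4D6 |
| 22 | 2 | 12,12 | 2D12 | 9 | 6 | 3,9,9,3 | 3A8 |
| 18 | 3 | 6,18 | [A17] E7 | 8 | 6 | 5,8,7,4 | 2A7 [2D5] |
| 18 | 3 | †18,6 | A17 [E7] | 8 | 7 | 5,6,5,8 | [2A7] 2D5 |
| 18 | 4 | 10,8,6 | D10 [2E7] | 7 | 7 | 3,7,7,7 | 4A6 |
| 18 | 4 | 6,8,10 | [D10] 2E7 | 6 | 8 | 3,6,5,6,4 | 4A5 [D4] |
| 18 | 3 | 9,14,1 | [A15] D9 | 6 | 8 | 4,6,5,6,3 | [4A5] D4 |
| 16 | 3 | †15,9 | A15 [D9] | 6 | 10 | 4⁶ | 6D4 |
| 14 | 4 | 8,8,8 | 3D8 | 5 | 10 | 2,5⁴,2 | 6A4 |
| 13 | 4 | †11,13 | 2A12 | 4 | 12 | 2,4,4,4,3,4,3 | 8A3 |
| 12 | 4 | 7,12,5 | A11 D7 [E6] | 3 | 16 | 2,3⁵,2,3,2 | 12A2 |
| 12 | 4 | 5,12,7 | A11 [D7] E6 | 2 | 22 | 2¹² | 24A1 |

**Table 2. Representatives with $q(v)=-1$,** for the 97 classes of $X_{25}$ not of the form $P\oplus\mathrm A_1$. In each line, $t$ equals the height.

| $t$ | $d$ | $x$ | Roots | $t$ | $d$ | $x$ | Roots |
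|---|---|---|---|---|---|---|---|
| 2 | 46 | 1¹⁶,0,3,0,1⁵ | A2 | 17 | 10 | 4,4,6,5,0,5 | E6 3A5 D4 |
| 3 | 31 | (1,2)⁸ | 9A1 | 17 | 6 | 6,5,8,5 | A7 D6 D5 A5 |
| 4 | 24 | 1,2⁸,1,3,1,2 | A2 12A1 | 17 | 7 | 6,3,7,7,1 | 2A7 D6 A3 A1 |
| 5 | 19 | 2,2,3,2,3,2,2,3,2,3 | 4A2 9A1 | 17 | 7 | 2,8,9,4,1 | A8 2A7 A1 |
| 5 | 22 | 2⁸,1,4,1,2 | A3 15A1 | 17 | 6 | 4,10,6,4 | A9 D5 A5 D4 A1 |
| 6 | 17 | 1,3⁵,2,3,3 | 9A2 | 17 | 7 | 3,10,4,6,1 | A9 A7 2A4 |
| 6 | 16 | 2,2,4,2,3⁴,2 | A3 5A2 6A1 | 18 | 10 | 3,6,6,3,1,5 | E6 3A6 |
| 7 | 14 | 3,2,4,3,4,3,3,2 | 3A3 4A2 3A1 | 18 | 7 | 2,10,3,8,1 | A9 A8 A5 A2 |
| 7 | 15 | (2,4)⁴ | 4A3 9A1 | 19 | 8 | 6,4,6,2,6 | 3D6 D4 3A1 |
| 7 | 16 | 2,3,2,2,5,2,3,3,2 | A4 6A2 5A1 | 19 | 8 | 5,5,8,1,5 | A7 E6 2D5 A1 |
| 7 | 22 | 2¹⁰,0,4 | D4 21A1 | 19 | 6 | 7,6,7,4 | D7 A7 D5 A5 |
| 8 | 13 | 3,3,3,4,4,4,2,1 | 6A3 A2 | 19 | 7 | 7,3,8,5,1 | D7 2A7 A3 A1 |
| 8 | 12 | 2,4,4,3,5,3,3 | A4 3A3 3A2 2A1 | 19 | 5 | 6,8,10 | A9 A7 D6 2A1 |
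| 8 | 16 | 2,3⁵,2,1,4 | D4 9A2 | 19 | 6 | 3,8,11,2 | A10 A7 A6 A1 |
| 9 | 11 | 3,4,4,5,4,3,1 | 2A4 4A3 A1 | 20 | 7 | 5,2,9,8 | 2A8 E6 A2 |
| 9 | 12 | 2,3,5,4,5,3,2 | 3A4 A3 2A2 3A1 | 20 | 5 | 5,11,7,1 | A10 A8 D5 |
| 9 | 12 | 4,2,4,4,3,4,3 | D4 5A3 3A1 | 21 | 6 | 6,4,12,2 | A11 D6 A5 A3 |
| 9 | 12 | 3,4,3,3,6,3,2 | A5 3A3 4A2 | 21 | 5 | 3,12,9 | A11 A8 A5 |
| 9 | 13 | 3,2,6,2,3,4,4 | A5 4A3 6A1 | 21 | 6 | 6,9,4,5 | A9 E6 D6 A3 |
| 10 | 10 | 4,3,5,5,5,2 | D4 3A4 3A2 | 23 | 8 | 7,4,6,2,5 | D7 2E6 A5 |
| 10 | 10 | 3,5,4,6,3,3 | A5 2A4 2A3 A2 A1 | 23 | 6 | 8,4,6,6 | D8 2D6 D4 A1 |
| 11 | 14 | 4,2,2,4,2,4,2,4 | 4D4 9A1 | 23 | 4 | 7,10,7 | A9 2D7 |
| 11 | 10 | 4,4,3,6,3,4 | A5 2D4 3A3 | 23 | 5 | 8,7,8,1 | A9 D8 A7 |
| 11 | 9 | 2,6,5,6,5 | 2A5 2A4 A3 A1 | 23 | 5 | 7,5,11,1 | A11 D7 D5 A1 |
| 11 | 9 | 4,4,6,4,6 | 2A5 D4 2A3 3A1 | 24 | 4 | †12,12 | 2A11 A2 |
| 11 | 12 | 1,6,2,6,2,6,1 | 3A5 4A2 | 24 | 5 | 5,6,13 | A12 E6 A6 |
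| 11 | 12 | 5,2,3,4,4,4,2 | D5 6A3 A1 | 25 | 4 | 6,14,4 | A13 D6 D5 |
| 11 | 10 | 3,4,7,3,4,3 | A6 2A4 2A3 A2 A1 | 26 | 4 | †14,9,1 | A13 A10 A1 |
| 12 | 10 | 3,3,5,6,6,1 | 4A5 A2 | 27 | 8 | 6,6,6,0,6 | E7 3D6 |
| 12 | 10 | 5,2,4,5,5,3 | D5 4A4 A2 | 27 | 8 | 3,10,5,0,6 | 2A9 E7 |
| 12 | 8 | 4,5,7,5,3 | A6 D4 3A4 | 27 | 4 | 9,10,5 | D9 A9 E6 |
| 12 | 9 | 3,7,3,5,6 | A6 2A5 A3 2A2 | 27 | 5 | 9,4,11 | A11 D9 A5 |
| 13 | 8 | 5,4,5,6,4 | D5 2A5 D4 A3 A1 | 27 | 5 | 2,15,6,1 | A14 A9 A2 |
| 13 | 9 | 5,2,6,6,5 | D5 3A5 4A1 | 29 | 6 | 5,12,1,6 | A11 E7 E6 |
| 13 | 8 | 2,7,6,7,2 | 2A6 A5 A4 2A1 | 31 | 6 | 8,8,2,6 | 2D8 E7 2A1 |
| 13 | 8 | 3,8,4,6,3 | A7 A5 2A4 A3 | 31 | 4 | 8,6,10 | D10 D8 D6 A1 |
| 13 | 8 | 4,6,4,8,2 | A7 A5 D4 2A3 2A1 | 31 | 3 | 8,16 | A15 D8 A1 |
| 14 | 7 | 5,5,7,7 | 2A6 D5 A4 A2 | 33 | 5 | 6,3,14,1 | A15 E7 A3 |
| 14 | 7 | 4,7,7,5,1 | 3A6 D4 | 33 | 4 | 3,18,3 | A17 A8 |
| 14 | 7 | 3,7,6,7,1 | A7 A6 A5 A4 A1 | 35 | 10 | 6,4,7,0,1,6 | 3E7 D4 |
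| 15 | 8 | 5,6,5,4,4 | 3D5 A5 A3 | 35 | 3 | 11,12,1 | A13 D11 |
| 15 | 10 | 6,2,4,4,4,4 | D6 4D4 3A1 | 36 | 3 | 5,18,1 | A18 E6 |
| 15 | 8 | 6,4,5,6,3 | D6 3A5 A3 | 39 | 4 | 6,6,12 | D12 E7 D6 |
| 15 | 8 | 5,3,8,3,5 | A7 2D5 2A3 A1 | 47 | 6 | 10,7,0,7 | D10 E8 E7 |
| 15 | 7 | 4,8,4,8 | 2A7 2D4 A1 | 47 | 2 | 10,14 | D14 D10 A1 |
| 15 | 7 | 3,6,9,6 | A8 3A5 | 47 | 5 | †17,0,7 | A17 E8 |
| 15 | 7 | 2,9,6,7 | A8 A6 A5 A3 A2 | 48 | 2 | †24 | A23 A2 |
| 16 | 9 | 3,3,7,8,2,1 | 3A7 A2 | 63 | 2 | 6,18 | D18 E7 |
| 16 | 6 | 5,7,9,3 | A8 A6 D5 A4 | | | | |

## References.

[Ba] R. Bacher, *Tables de réseaux entiers unimodulaires construits comme $k$-voisins de $\mathbb Z^n$*, J. Théor. Nombres Bordeaux 9 (1997), 479–497.

[Bo1] R. E. Borcherds, *The Leech lattice*, Proc. Roy. Soc. London A 398 (1985).

[Bo2] R. E. Borcherds, *Classification of positive definite lattices*, arXiv:math/9912236.

[Br] J. L. Brown, *Note on complete sequences of integers*, Amer. Math. Monthly 68 (1961).

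[CG] N. Chapelier-Laget and T. Gerber, *Atomic length on Weyl groups*, arXiv:2211.12359.

[CGJL] N. Chapelier-Laget, T. Gerber, N. Jacon and C. Lecouvey, *Entropy of affine permutations and universality of affine atomic lengths*, arXiv:2603.22256.

[Ch] G. Chenevier, *Unimodular hunting*, arXiv:2410.18788.

[CL] G. Chenevier and J. Lannes, *Formes automorphes et voisins de Kneser des réseaux de Niemeier*, arXiv:1409.7616.

[CS] J. H. Conway and N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999.

[GO] A. Granville and K. Ono, *Defect zero $p$-blocks for finite simple groups*, Trans. Amer. Math. Soc. 348 (1996).

[Meg] T. Mégarbané, *Calcul des opérateurs de Hecke sur les classes d'isomorphisme de réseaux pairs de déterminant 2 en dimension 23 et 25*, arXiv preprint, July 2016.
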